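\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb CP}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{Classification of Stable Associative Products\\ in Complex Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the stable associative products in complex cobordism, a problem posed by Botvinnik, Buchstaber, Novikov and Yuzvinsky. The products need not be commutative, unital or graded. We attach to a product a formal group over an associative ring, show that it is a complete invariant, and determine exactly which formal groups occur. For graded products the conditions are numerical. For graded products with a unit they reduce to a condition on ranks and Landweber's regularity condition. In particular, the graded commutative unital products correspond to the Landweber exact formal groups over the graded commutative rings that are additively isomorphic to the cobordism ring. We describe all such rings and construct new families of products.
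\end{abstract}

\tableofcontents

\section{Introduction. Product structures and formal groups}

Let $U^*(X)$ be the complex cobordism of a finite $CW$-complex $X$, and let $\Lambda=U^*(pt)$. We write $\Lambda_d=U^{-2d}(pt)$ and call $d$ the \emph{weight}. A \emph{stable product} is a natural bilinear operation $a\circ b$ on $U^*(X)$ which commutes with suspension in each variable, with the usual sign. Two products are \emph{isomorphic} if an invertible stable operation carries one to the other. A product is \emph{graded} if it adds degrees, and isomorphisms of graded products are required to preserve degree. Botvinnik, Buchstaber, Novikov and Yuzvinsky \cite{BBNY} raised the following question.

\medskip
\noindent{\bf Problem.} Classify the stable associative products on $U^*$.
\medskip

They showed \cite[Lemma 1]{BBNY} that every stable product has the form
\begin{equation}\label{series}
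a\circ b=\sum_{w,w'}\lambda_{ww'}\,s_w(a)\,s_{w'}(b),\qquad \lambda_{ww'}\in\Lambda .
\end{equation}
Here the $s_w$, indexed by partitions $w$, are the standard basis of the Landweber--Novikov algebra $S$. Likewise, stable operations are the series $\sum\lambda_ws_w$ \cite{Nov}. Theorems 1--3 of \cite{BBNY} construct three families of associative products from divided difference operators and projectors. Later Chernykh and Panov \cite{CP} described the $SU$-bilinear products on the $c_1$-spherical summand of $U^*$, and Chernykh \cite{Ch} proved that their formal groups are Landweber exact. We know of no earlier classification for $U^*$ itself, even in the commutative case.

We recall the classical facts that we need (see \cite[Part II]{Ad}, \cite{Rav}). Put $A_\Q=A\otimes\Q$. The ring $\Lambda=\Z[u_1,u_2,\dots]$, $u_k\in\Lambda_k$, is generated by the coefficients $a_{ij}\in\Lambda_{i+j-1}$ of the universal formal group law. Let $\exp(z)=z+\sum_{k\ge1}\beta_kz^{k+1}$ be the exponential of this law. Then
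$$
\Lambda\subset S^*=H_*(MU)=\Z[\beta_1,\beta_2,\dots]\subset\Lambda_\Q .
$$
Modulo decomposables of $S^*$ we have $u_k\equiv\pm\kappa_k\beta_k$, where $\kappa_k=p$ if $k+1$ is a power of a prime $p$, and $\kappa_k=1$ otherwise. Thus $\Lambda_d$ and $S^*_d$ are free of rank $\pi(d)$, the number of partitions of $d$, and
\begin{equation}\label{index}
\nu_d:=[S^*_d:\Lambda_d]=\prod_{|w|=d}\ \prod_{k\in w}\kappa_k .
\end{equation}
For instance, $\nu_1=2$, $\nu_2=12$, $\nu_3=96$.

The Chern--Dold character identifies the cobordism of $(\CP^\infty)^n$ with
$$
\cU_n=\Lambda[[x_1,\dots,x_n]]\subset\Lambda_\Q[[z_1,\dots,z_n]],\qquad x_i=\exp(z_i).
$$
Here inhomogeneous series are allowed. Linear and bilinear maps will always act on series in $z$ through their coefficients; the operations $s_w$ act on $\cU_n$ in this way. Let $\beta_w=\prod_{k\in w}\beta_k$, and let $\sigma_w$ be the monomial symmetric function. Then
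\begin{equation}\label{thom}
x_1\cdots x_n=z_1\cdots z_n\sum_w\beta_w\sigma_w(z),\qquad
s_w(x_1\cdots x_n)=x_1\cdots x_n\,\sigma_w(x).
\end{equation}
In particular, $s_w\beta_{w'}=\delta_{ww'}$ if $|w|\ge|w'|$.

\begin{Lemma}\label{L1}
Stable operations correspond bijectively to the linear maps $\Lambda_\Q\to\Lambda_\Q$ which preserve every $\cU_n$. Stable products correspond bijectively to the bilinear multiplications on $\Lambda_\Q$ under which every $\cU_n$ is closed. Associativity, graded commutativity, the unit law, homogeneity and the identity $\theta(a\circ b)=\theta a\circ'\theta b$ hold for all $X$ if they hold on $\Lambda$.
\end{Lemma}

\begin{proof}
The matrix $(s_w\beta_{w'})$ is unitriangular. So every multiplication on $\Lambda_\Q$ is uniquely of the form (\ref{series}) with $\lambda_{ww'}\in\Lambda_\Q$, and similarly for maps with any number of arguments. If all $\lambda_{ww'}$ lie in $\Lambda$, then each $\cU_n$ is closed under the multiplication. Conversely, by (\ref{thom}),
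$$
(x_1\cdots x_n)\circ(x_{n+1}\cdots x_{2n})=x_1\cdots x_{2n}\sum\lambda_{ww'}\sigma_w(x_1,\dots,x_n)\sigma_{w'}(x_{n+1},\dots,x_{2n}).
$$
If this lies in $\cU_{2n}$ for all $n$, then all $\lambda_{ww'}$ lie in $\Lambda$. Linear maps are treated in the same way. By the Cartan formula, each of the listed properties is a condition on the coefficients of such series, and these coefficients are determined by the values on $\Lambda$.
\end{proof}

We now isolate the properties of the sequence $\cU=(\cU_n)$.

\begin{Definition}
Let $M$ be a torsion-free abelian group. A \emph{formal lattice} $\cM$ on $M$ is a sequence of $z$-adically closed subgroups $\cM_n\subset M_\Q[[z_1,\dots,z_n]]$, with $\cM_0=M$, such that the following holds.
\begin{itemize}
\item[(L1)] Substituting integral linear forms in $m$ variables for $z_1,\dots,z_n$ maps $\cM_n$ into $\cM_m$.
\item[(L2)] Let $n,k,d\ge0$ and $y=(y_1,\dots,y_k)$. A form $\sum_{|\alpha|=d}f_\alpha(z_1,\dots,z_n)y^\alpha$ is congruent modulo $(y)^{d+1}$ to an element of $\cM_{n+k}$ if and only if all $f_\alpha$ lie in $\cM_n$.
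\end{itemize}
A \emph{morphism} $\cM\to\cM'$ is a linear map $M_\Q\to M'_\Q$ taking each $\cM_n$ into $\cM'_n$. The lattice is \emph{graded} if $M=\bigoplus_{d\ge0}M_d$ and each $\cM_n$ contains the homogeneous components of its elements, where $\deg z_i=1$ and $\deg M_d=-d$.
\end{Definition}

Clearly $\cU$ is a graded formal lattice on $\Lambda$. All rings below are associative, but they have a unit only when we say so.

\begin{Definition}
A \emph{formal group} over a torsion-free ring $R$ is a formal lattice $\cF$ on $R$ such that each $\cF_n$ is a subring of $R_\Q[[z_1,\dots,z_n]]$. It is \emph{graded} if $R$ is a graded ring and $\cF$ is a graded lattice. An isomorphism of formal groups is an isomorphism of both rings and lattices.
\end{Definition}

Over a commutative ring with a unit, this is the same as a formal group law up to strict change of coordinate (Lemma \ref{L8}). Formal group laws over noncommutative rings with a unit were studied by Baker and Richter \cite{BR} and by Nassau \cite{Na}. Describing formal groups by functors on tori is in the spirit of \cite{Ha}.

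\begin{Lemma}\label{L2}
Assign to a stable associative product $\circ$ the formal group $\cU$ over the ring $(\Lambda,\circ)$. This is a bijection from isomorphism classes of products to isomorphism classes of those formal groups $(R,\cF)$ for which $\cF\cong\cU$ as a lattice. The same holds for graded products and graded isomorphisms. The product is commutative, or has a unit, exactly when $R$ does.
\end{Lemma}

\begin{proof}
An isomorphism of lattices $\theta:\cU\to\cF$ gives the multiplication $a\circ b=\theta^{-1}(\theta a\cdot\theta b)$ on $\Lambda_\Q$, under which each $\cU_n$ is closed. All the assertions now follow from Lemma \ref{L1}.
\end{proof}

The substance of the Problem is therefore to recognize which formal groups occur. We do this for all graded products in Theorem \ref{T1}. For graded products with a unit we put the answer in Landweber's form (Theorem \ref{T2}). Theorem \ref{T3} treats arbitrary products. Landweber's theorem \cite{La} says that an exact formal group law defines a multiplicative cohomology theory. What we add in the commutative case is that this theory is additively $U^*$, over $\Z$, as soon as its coefficient groups are those of $\Lambda$. The results are not a list of normal forms: Example \ref{E2} shows that such a list would have to include normal forms for integral tensors of arbitrarily large size.

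\section{Formal lattices and graded products}

We first describe the morphisms from $\cU$ to an arbitrary formal lattice $\cM$. That operations can be detected on products of projective spaces goes back to \cite{Nov}; see Kashiwabara \cite{Ka} and Vishik \cite{Vi} for general theorems. For oriented noncommutative ring spectra, Nassau \cite{Na} constructs additive maps from $MU$ and uses them to split the Baker--Richter spectrum. The next two lemmas are algebraic versions of these ideas which use no multiplication on the target.

Since the groups $\cM_n$ are closed, a sum of morphisms which is finite on each element is a morphism. We use this without further comment.

\begin{Lemma}\label{L3}
A linear map $\theta:\Lambda_\Q\to M_\Q$ is a morphism $\cU\to\cM$ if and only if $\theta(x_1\cdots x_n)\in\cM_n$ for all $n\ge0$.
\end{Lemma}

\begin{proof}
Assume the condition. It suffices to show that $\theta(\lambda x^\alpha)\in\cM_n$ for all $n$, all monomials $x^\alpha$ and all $\lambda\in\Lambda_d$. We use induction on $d$. For $d=0$ apply (L1).

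For $d>0$ the group $\Lambda_d$ is spanned by products $a_{ij}\lambda$ with $i+j=k+1\ge2$ and $\lambda\in\Lambda_{d-k}$. By induction $\theta(\lambda x^\alpha\exp(y))\in\cM_{n+1}$. Substituting $y=y_1+y_2$ gives
$$
\sum_{i,j}\theta\bigl(a_{ij}\lambda x^\alpha\exp(y_1)^i\exp(y_2)^j\bigr)\in\cM_{n+2}.
$$
The terms with $i+j\le k$ lie in $\cM_{n+2}$ by induction. The sum of the others begins with $\sum_{i+j=k+1}\theta(a_{ij}\lambda x^\alpha)y_1^iy_2^j$. Now apply (L2).
\end{proof}

\begin{Lemma}\label{L4}
A morphism $\cU\to\cM$ which vanishes in weights less than $d$ maps $S^*_d$ into $M$. Every homomorphism $\phi:S^*_d\to M$ arises in this way. If $\cM$ is graded and $\phi(S_d^*)\subset M_d$, the morphism can be chosen to preserve weight.
\end{Lemma}

\begin{proof}
The first assertion follows from (\ref{thom}) and (L2).

For the second, put $\theta=0$ in weights less than $d$ and $\theta=\phi$ in weight $d$. Write $t_n=\theta(x_1\cdots x_n)$ and consider the condition
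$$
(C_j)\qquad t_n\in\cM_n+(z)^{n+j+1}\quad\text{for all }n .
$$
It involves only the values of $\theta$ in weights at most $j$, and $(C_d)$ holds by (L2). Suppose that $(C_{j-1})$ holds, and extend $\theta$ to weight $j$ arbitrarily. Then
$$
t_n\equiv f_n+o_n\pmod{(z)^{n+j+1}},
$$
where $f_n\in\cM_n$ and $o_n$ is a form of degree $n+j$. Let $\bar o_n$ be the reduction of $o_n$ to a form with coefficients in $M_\Q/M$. By (L2) it does not depend on the choice of $f_n$, and $(C_j)$ says that all $\bar o_n$ vanish.

The series $t_n$ is symmetric and vanishes at $z_i=0$. By (L1) the same is true of $\bar o_n$. Hence
$$
\bar o_n=z_1\cdots z_n\sum_{|w|=j}c_{w,n}\,\sigma_w(z),\qquad c_{w,n}\in M_\Q/M,
$$
where $w$ has at most $n$ parts. Next, $t_{n+1}\equiv z_{n+1}t_n$ modulo $z_{n+1}^2$. Subtracting from $f_{n+1}$ and $o_{n+1}$ their values at $z_{n+1}=0$, we may assume that both are divisible by $z_{n+1}$. By (L2) the coefficient of $z_{n+1}$ in $f_{n+1}$ lies in $\cM_n$. So the coefficient of $z_{n+1}$ in $\bar o_{n+1}$ is $\bar o_n$, and $c_{w,n}=c_w$ is independent of $n$. Subtract a representative of $c_w$ from $\theta(\beta_w)$, for each $w$ with $|w|=j$. By (\ref{thom}), $(C_j)$ now holds.

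In the limit $t_n\in\cM_n$, and $\theta$ is a morphism by Lemma \ref{L3}. In the graded case, replace $\theta$ by its weight-preserving component, which is again a morphism.
\end{proof}

Call a morphism $q:\cM'\to\cM$ an \emph{epimorphism} if $q(M')=M$.

\begin{Lemma}\label{L5}
Let $q:\cM'\to\cM$ be an epimorphism. Then $q(\cM_n')=\cM_n$ for all $n$. In particular, $q$ is an isomorphism if $M'\to M$ is bijective. Every morphism $\theta:\cU\to\cM$ equals $q\tau$ for some morphism $\tau:\cU\to\cM'$. If $\theta(1)=0$, we can take $\tau(1)=0$.
\end{Lemma}

\begin{proof}
By (L2), the lowest form of an element of $\cM_n$ is the lowest form of an element of $q(\cM'_n)$ whose preimage has the same order. Successive approximation gives the first assertion.

Suppose that $q\tau=\theta$ in weights less than $d$. By Lemma \ref{L4}, $\theta-q\tau$ maps $S^*_d$ into $M$. Lift this homomorphism to $M'$ and add the corresponding morphism to $\tau$. Then $q\tau=\theta$ in weight $d$ too. We start with $\tau=0$ at $d=0$, or at $d=1$ if $\theta(1)=0$.
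\end{proof}

The next lemma is a special case of known results on generating sets of finite abelian groups \cite{DG}. It is what allows us to work over $\Z$ rather than one prime at a time.

\begin{Lemma}\label{L6}
Let $P,P'$ be free abelian groups of the same finite rank, and let $q:P\to C$, $q':P'\to C$ be surjections onto a finite group. Suppose that some homomorphism $P\to\Z$ takes the value $2$ on $\ker q$. Then $q=q'\psi$ for some isomorphism $\psi:P\to P'$.
\end{Lemma}

\begin{proof}
Choose a basis $a_1,\dots,a_r$ of $P$ such that $\ker q$ is spanned by $n_1a_1,\dots,n_ra_r$, with $n_1\mid n_2\mid\dots\mid n_r$. The hypothesis gives $n_1\le2$. We find a basis $b_i$ of $P'$ with $q'b_i=qa_i$ by induction on $r$. For $r=1$ any generator will do.

Let $r\ge2$, and choose $b\in P'$ with $q'b=qa_r$. If a prime $\ell$ divides $n_r$, then $qa_r\notin\ell C$, so $b\notin\ell P'$. Hence the coset $b+n_rP'$ contains a primitive vector $b_r$. Indeed, first make the second coordinate nonzero. Then add $tn_r$ to the first coordinate, where $t$ is the product of the primes dividing all the coordinates except the first and not dividing the first.

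Since $n_rC=0$, we have $q'b_r=qa_r$. Apply the inductive hypothesis to $P/\Z a_r$, $P'/\Z b_r$ and $C/\Z qa_r$. Lift the resulting basis to $P'$ and correct the lifts by multiples of $b_r$.
\end{proof}

The Euler characteristic is a Chern number, so it extends to a homomorphism $\chi:S^*_d\to\Z$. For $d\ge1$,
\begin{equation}\label{euler}
\chi\bigl(2[\CP^d]-[\CP^1\times\CP^{d-1}]\bigr)=2,\qquad\chi[\CP^d]=d+1.
\end{equation}

Let $H=H(\cM)\subset M_\Q$ be the subgroup generated by the coefficients of all series in all $\cM_n$. It plays the role of integral homology; by (\ref{thom}), $H(\cU)=S^*$.

\begin{Lemma}\label{L7}
Let $\cM$ be graded, with $M_j\cong\Z^{\pi(j)}$ for all $j$. Let $\theta:\cU\to\cM$ be a graded morphism such that $\Lambda_j\to M_j$ is bijective for $j<d$. Then the induced map
$$
\bar\theta:S^*_d/\Lambda_d\longrightarrow H_d/M_d
$$
is surjective. If it is injective, there is a graded morphism which agrees with $\theta$ in weights less than $d$ and maps $\Lambda_d$ bijectively to $M_d$.
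\end{Lemma}

\begin{proof}
Let $f\in\cM_n$ be homogeneous. If the coefficients of its lowest form have weight $j<d$, they lie in $M_j=\theta(\Lambda_j)$. We can then remove this form by subtracting an element of $\theta(\cU_n)$. After finitely many steps we get $f=\theta(u)+f'$, where $f'\in\cM_n$ has no coefficients of weight less than $d$. The coefficients of $f'$ of weight $d$ lie in $M_d$ by (L2). Thus $H_d=\theta(S^*_d)+M_d$, and $\bar\theta$ is surjective. In particular $H_d$ is free of rank $\pi(d)$.

Suppose that $\bar\theta$ is injective. Apply Lemma \ref{L6} to the two maps from $S_d^*$ and $H_d$ onto $H_d/M_d$. The first has kernel $\Lambda_d$, so the hypothesis holds by (\ref{euler}), and trivially if $d=0$. We get an isomorphism $\psi:S^*_d\to H_d$ such that $\psi-\theta$ has values in $M_d$ and $\psi(\Lambda_d)=M_d$. Add to $\theta$ the morphism which Lemma \ref{L4} provides for $\phi=\psi-\theta$.
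\end{proof}

\begin{Theorem}\label{T1}
Isomorphism classes of graded stable associative products on $U^*$ correspond bijectively to isomorphism classes of graded formal groups $(R,\cF)$ such that
$$
R_d\cong\Z^{\pi(d)}\quad\text{and}\quad[H(\cF)_d:R_d]=\nu_d\qquad\text{for all }d\ge0,
$$
where $\nu_d$ is given by {\rm(\ref{index})}.
\end{Theorem}

\begin{proof}
The conditions hold for $\cU$. Conversely, if they hold, the surjection $\bar\theta$ in Lemma \ref{L7} is a map between finite groups of the same order, so it is injective. Starting from $\theta=0$, we obtain by induction on $d$ a graded morphism $\cU\to\cF$ which is bijective on $\Lambda$. It is an isomorphism by Lemma \ref{L5}. Now apply Lemma \ref{L2}.
\end{proof}

This induction is an integral, algebraic relative of Priddy's $p$-local cellular construction of $BP$ \cite{Pr}.

When $R$ has a unit, a formal group is given by a single series. For $e(z)\in z+z^2R_\Q[[z]]$ put $e_i=e(z_i)$. Let $R[[e_1,\dots,e_n]]$ be the set of sums $\sum r_\alpha e_1^{\alpha_1}\cdots e_n^{\alpha_n}$ with $r_\alpha\in R$. The order of the factors matters here. We call $e$ an \emph{exponential over $R$} if
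\begin{equation}\label{expo}
e_1r\ \ (r\in R),\qquad e_2e_1,\qquad e(z_1+z_2)\qquad\text{all lie in } R[[e_1,e_2]].
\end{equation}
For commutative $R$ this says that $e$ is the exponential of a formal group law over $R$.

\begin{Lemma}\label{L8}
Let $R$ be a torsion-free ring with a unit. The formal groups over $R$ are exactly the sequences $\cF_n=R[[e_1,\dots,e_n]]$, where $e$ is an exponential over $R$. Two exponentials give the same formal group if and only if they differ by a change of coordinate $e\mapsto e+\sum_{k\ge1}r_ke^{k+1}$, $r_k\in R$. Graded formal groups correspond to homogeneous $e$.
\end{Lemma}

\begin{proof}
Given $\cF$, use (L2) to choose $e=z+\cdots\in\cF_1$, homogeneous in the graded case. Then $\cF_n=R[[e_1,\dots,e_n]]$ by (L2) and successive approximation. This gives (\ref{expo}) and the description of all the choices of $e$.

Conversely, assume (\ref{expo}). Comparing lowest forms shows that $e_ir-re_i$ is a convergent sum of words with at least two letters $e$. Similarly, $e_je_i-e_ie_j$ is a convergent sum of words with at least three. So all words can be reordered, and $\cF_n=R[[e_1,\dots,e_n]]$ is the closed subring generated by $R$ and the $e_i$. Axiom (L2) is clear.

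For (L1) we need $e(l)\in\cF_m$ for every integral linear form $l$. Write
$$
e(z_1+z_2)=e_1+e_2+\sum_{i,j\ge1}r_{ij}e_1^ie_2^j,\qquad r_{ij}\in R.
$$
This shows that the forms $l$ with $e(l)\in\cF_m$ are closed under addition. Putting $z_2=-z_1$ and solving recursively gives $e(-z)\in\cF_1$, which completes the proof.
\end{proof}

Fix a prime $p$ and an exponential $e$. Write
$$
e(pz)=\sum_{j\ge1}c_je(z)^j,\qquad v_k=c_{p^k}\in R,\qquad I_k=\sum_{i<k}v_iR .
$$
Thus $v_0=p$ and $I_0=0$. We call $e$ \emph{regular} if, for all $p$ and $k$, multiplication by $v_k$ is injective on $R/I_k$. The next lemma shows that this makes sense for noncommutative $R$.

Denote by $\tilde c_j$, $\tilde v_k$, $J_k$ the corresponding objects for $\exp$ over the standard ring $\Lambda$. We use the following classical facts \cite{La}, \cite{Rav}. First, $\tilde c_j\in J_k$ for $j<p^k$. Second, the generators of $\Lambda$ can be chosen so that
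\begin{equation}\label{gens}
u_{p^k-1}\equiv\tilde v_k\pmod p\qquad\text{for all $p$ and all $k\ge1$};
\end{equation}
we fix such a choice. In particular $\exp$ is regular. Third, $\Lambda\cap pS^*=\bigcup_kJ_k$.

\begin{Lemma}\label{L9}
The subgroup $\cI_k=\sum_{i<k}v_i\cF_n=I_k[[e_1,\dots,e_n]]$ is a two-sided ideal of $\cF_n$, and $v_k$ is central modulo $\cI_k$. For every morphism $\theta:\cU\to\cF$ and every $u\in\cU_n$,
\begin{equation}\label{cong}
\theta(\tilde v_ku)\equiv v_k\theta(u)\pmod{\cI_k}.
\end{equation}
\end{Lemma}

\begin{proof}
We use induction on $k$, for all $n$ at once. The cases of smaller index show that $\cI_k$ is two-sided and contains $\theta(J_k\cU_n)$. Every element of $\cF_{n+1}$ is uniquely a sum $\sum f_je(y)^j$ with $f_j\in\cF_n$, and it lies in $\cI_k$ exactly when all $f_j$ do.

Write $\theta(u\exp(y))=\sum_{j\ge1}f_je(y)^j$. Then $f_1=\theta(u)$. Substituting $py$ for $y$ gives
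$$
\sum_j\theta\bigl(\tilde c_ju\exp(y)^j\bigr)=\sum_{j\ge1}f_je(py)^j .
$$
Modulo $\cI_k$, the left side is $\theta(\tilde v_ku)e(y)^{p^k}$ plus higher powers of $e(y)$. If $c_j\in I_k$ for all $j<s$, the right side is $\theta(u)c_se(y)^s$ plus higher powers. Take $u=1$ and a morphism with $\theta(1)=1$, which exists by Lemma \ref{L4}. This gives $c_j\in I_k$ for all $j<p^k$. For arbitrary $\theta$ and $u$ we may therefore take $s=p^k$, and we get $\theta(\tilde v_ku)\equiv\theta(u)v_k$.

Finally, let $f\in\cF_n$ and write $e(y)f=fe(y)+\sum_{j\ge2}g_je(y)^j$. Substitute $py$ for $y$ and compare the coefficients of $e(y)^{p^k}$ modulo $\cI_k$. We obtain $v_kf\equiv fv_k$.
\end{proof}

\begin{Theorem}\label{T2}
Isomorphism classes of graded stable associative products with a unit on $U^*$ correspond bijectively to the pairs $(R,e)$, where
\begin{itemize}
\item[\rm(i)] $R$ is a graded ring with a unit and $R_d\cong\Z^{\pi(d)}$ for all $d$;
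\item[\rm(ii)] $e$ is a homogeneous regular exponential over $R$.
\end{itemize}
The pairs are taken up to graded ring isomorphisms and homogeneous changes of coordinate.
\end{Theorem}

\begin{proof}
By Lemmas \ref{L2} and \ref{L8} we must show that, given (i), $\cF\cong\cU$ if and only if $e$ is regular. Let $\theta:\cU\to\cF$ be a graded morphism which is bijective from $\Lambda$ to $R$ in weights less than $d$. By (\ref{cong}) and induction on $k$, we have $\theta(J_k)=I_k$ in these weights.

If $\theta$ is an isomorphism, it therefore identifies the action of $\tilde v_k$ on $\Lambda/J_k$ with that of $v_k$ on $R/I_k$. So $e$ is regular.

Conversely, let $e$ be regular. As in Theorem \ref{T1}, it suffices to show that the map $\bar\theta$ of Lemma \ref{L7} is injective. If it is not, its kernel contains an element of some prime order $p$. This gives $\lambda\in\Lambda_d\cap pS^*$ with $\lambda\notin p\Lambda=J_1$ and $\theta(\lambda)\in pR$. Choose $k\ge1$ with $\lambda\in J_{k+1}\setminus J_k$. Then $\lambda\equiv\tilde v_k\mu$ modulo $J_k$, where $\mu\notin J_k$ has weight less than $d$. By (\ref{cong}),
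$$
v_k\theta(\mu)\equiv\theta(\lambda)\equiv0\pmod{I_k}.
$$
Regularity gives $\theta(\mu)\in I_k$, whence $\mu\in J_k$. This is a contradiction.
\end{proof}

\begin{Corollary}\label{C1}
The graded commutative associative unital stable products on $U^*$ are classified by the Landweber exact graded formal group laws over commutative rings satisfying {\rm(i)}, up to ring isomorphism and strict isomorphism of laws. Such a law is an arbitrary choice of elements $r_j\in R_j$, $j\ge1$, for which
$$
p,\ r_{p-1},\ r_{p^2-1},\ \dots
$$
is a regular sequence for every prime $p$.

Consequently, a graded commutative ring $R$ with a unit is the coefficient ring of such a product if and only if it satisfies {\rm(i)} and each $R/pR$ contains a regular sequence of elements of weights $p-1,\,p^2-1,\dots$
\end{Corollary}

\begin{proof}
A graded formal group law over $R$ is a graded homomorphism $\Lambda\to R$, $u_j\mapsto r_j$. Apply Theorem \ref{T2} and (\ref{gens}). For the last assertion, note that the weights $p^k-1$ are distinct for distinct pairs $(p,k)$. So the sequences for different primes can be chosen independently.
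\end{proof}

\section{Bordism modules and arbitrary products}

The definition of a stable product in \cite{BBNY} does not require it to be graded. To treat the general case we replace $H(\cM)$ by a finer invariant, which plays the role of complex bordism.

Let $\Lambda$ and $S$ act on $\Lambda_\Q\otimes M_\Q$ through the first factor, and identify $M$ with $1\otimes M$. Every $f\in\cM_n$ can be re-expanded as $f=\sum c_\alpha x^\alpha$, where $x_i=\exp(z_i)\otimes1$ and $c_\alpha\in\Lambda_\Q\otimes M_\Q$.

\begin{Definition}
The \emph{bordism module} $N(\cM)\subset\Lambda_\Q\otimes M_\Q$ is the $\Lambda$-module generated by the coefficients $c_\alpha$ of all $f\in\cM_n$, $n\ge0$.
\end{Definition}

The module $\Gamma=N(\cU)$ is $U_*(MU)$, whose structure is well known \cite[Part II]{Ad}. It is stable under $S$. Over $\Lambda\otimes1$ it is a polynomial ring in countably many variables. Over $1\otimes\Lambda$ it has a basis $b_w$, where $b_w-\beta_w\otimes1$ has weight less than $|w|$ in the first factor. The multiplication $\Lambda_\Q\otimes\Lambda_\Q\to\Lambda_\Q$ maps $\Gamma$ into $\Lambda$. For a formal group law over a commutative torsion-free ring $R$, the bordism module is $\Gamma\otimes_\Lambda R$.

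Direct sums of lattices are formed by taking closures. Let $\cW$ be the sum of countably many copies of $\cU$. Thus $W=\bigoplus\Lambda$, $\cW_n=W[[x_1,\dots,x_n]]$ and $N(\cW)=\bigoplus\Gamma$. By the definition of $N(\cM)$, a $\Lambda$-linear map from $N(\cM)$ to $\Lambda$ or $W$ restricts to a morphism from $\cM$ to $\cU$ or $\cW$.

Suppose that $M$ is countable. By Lemma \ref{L4} with $d=0$, there is an epimorphism $q:\cW\to\cM$. By Lemma \ref{L5}, $N(\cM)=(1\otimes q)N(\cW)$. In particular $N(\cM)$ is stable under $S$.

An $S$-module in which each element is killed by almost all $s_w$ is an $S^*$-comodule. We use the usual cobar cohomology of comodules. Its zeroth group consists of the invariants, it has long exact sequences, and it commutes with direct limits. A comodule is \emph{acyclic} if its higher cohomology vanishes. The cofree comodules $S^*\otimes A$ are acyclic.

\begin{Lemma}\label{L10}
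Let $M$ be countable and $N=N(\cM)$. The group of invariants of $N$ is $M$. If $N$ is free over $\Lambda$, it is acyclic.
\end{Lemma}

\begin{proof}
Let $F_d$ denote the filtration by the weight of the first factor. The invariants of $N$ form $F_0N$. The basis $b_w$ shows that $F_dN(\cW)/F_{d-1}N(\cW)=S^*_d\otimes W$.

Take an element of $F_0N$ and lift it to $\gamma\in F_dN(\cW)$. If $d>0$, the leading term of $\gamma$ is $\sum_{|w|=d}\beta_w\otimes k_w$ with $k_w\in W$ and $qk_w=0$. There are morphisms $\tau_w:\cU\to\cW$ with $\tau_w(1)=k_w$ and $q\tau_w=0$. Indeed, take any $\tau$ with $\tau(1)=k_w$, and subtract from it a lift of $q\tau$ that vanishes at $1$ (Lemma \ref{L5}). Then $\gamma-\sum(1\otimes\tau_w)b_w$ is a lift of lower filtration. So we may take $\gamma\in W$, which proves $F_0N=M$.

For $|w|=d$, the operation $s_w$ takes an element of $F_dN$ to its coefficient of $\beta_w$, which therefore lies in $M$. Conversely, $\beta_w\otimes m$ is the leading term of $(1\otimes\theta)b_w$ for any morphism $\theta$ with $\theta(1)=m$. Hence $F_dN/F_{d-1}N=S^*_d\otimes M$.

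If $N$ is free over $\Lambda$, its subgroup $M$ is free abelian, and hence so are these quotients. Thus there is an additive retraction $r:N\to M$. The comodule map
$$
N\to S^*\otimes M,\qquad a\mapsto\sum_w\beta_w\otimes r(s_wa)
$$
is the identity on the filtration quotients. So $N$ is cofree.
\end{proof}

\begin{Lemma}\label{L11}
If $M$ is countable and $N=N(\cM)$ is free over $\Lambda$, then $\cM$ is a direct summand of $\cW$.
\end{Lemma}

\begin{proof}
We first show that for each $m\in M$ there is a morphism $\phi:\cM\to\cW$ with $q\phi(m)=m$.

Let $J\subset\Lambda$ be the set of values at $m$ of all morphisms $\cM\to\cU$. It is an ideal stable under $S$. It contains the coordinates of $m$ in a basis of $N$, so $m\in JN=J\otimes_\Lambda N$. The filtration of $J$ by weight has free abelian quotients with trivial $S$-action. Hence $J\otimes_\Z K$, with the diagonal action, is acyclic whenever $K$ is.

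Put $\Lambda^{(j)}=\Z[u_1,\dots,u_j]$ and $Q_j=J\otimes_{\Lambda^{(j)}}N$. The operator $\delta_j=u_j\otimes1-1\otimes u_j$ on $Q_{j-1}$ commutes with $S$, because $s_wu_j\in\Lambda^{(j-1)}$ for $w\neq\emptyset$. It is injective: $Q_{j-1}$ is a sum of copies of the polynomial module $J[u_j]$, on which $-\delta_j$ acts as a monic polynomial. So we have exact sequences of comodules
$$
0\to Q_{j-1}\xrightarrow{\ \delta_j\ }Q_{j-1}\to Q_j\to0 .
$$
The comodule $Q_0=J\otimes_\Z N$ is acyclic by Lemma \ref{L10}. By induction all $Q_j$ are acyclic, and $Q_{j-1}\to Q_j$ is surjective on invariants. Since $JN=\varinjlim Q_j$, the invariant $m$ lifts to an invariant of $J\otimes_\Z N$.

The map $N(\cW)\to N$ is a surjection of acyclic comodules which is surjective on invariants. So its kernel $K$ is acyclic, and so is $J\otimes_\Z K$. Thus $m$ lifts further to an invariant of $J\otimes_\Z N(\cW)$. The image of this lift in $JN(\cW)$ is an element $\omega\in W$ with $q\omega=m$. The multiplication map $N(\cW)\to W$ is $\Lambda$-linear and fixes $\omega$, so $\omega\in JW$. By the definition of $J$, we have $\omega=\phi(m)$ for some morphism $\phi:\cM\to\cW$, as required.

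We finish with a standard argument for countably generated modules. Let $M=\{m_1,m_2,\dots\}$ and $\rho_0=1$. Define $\rho_k=(1-q\phi_k)\rho_{k-1}$, where $\phi_k:\cM\to\cW$ is chosen so that $q\phi_k$ fixes $\rho_{k-1}m_k$. Then $\rho_km_j=0$ for $k\ge j$. Hence $\tau=\sum_k\phi_k\rho_{k-1}$ is a morphism, and $q\tau=\sum_k(\rho_{k-1}-\rho_k)=1$.
\end{proof}

\begin{Theorem}\label{T3}
Isomorphism classes of all stable associative products on $U^*$ correspond bijectively to isomorphism classes of formal groups $(R,\cF)$ whose bordism module $N(\cF)$ has a countable $\Lambda$-basis containing infinitely many elements of $R$.
\end{Theorem}

\begin{proof}
Suppose that $M$ is countable, $N(\cM)$ is free, and there is an epimorphism $\cM\to\cW$. We claim that $\cM\cong\cW$. This is Eilenberg's swindle, as in \cite{Ba}. By Lemma \ref{L11}, $\cW\cong\cM\oplus\cM'$. Since $\cW$ is a countable sum of copies of itself, regrouping gives $\cW\cong\cM\oplus\cW$. By Lemma \ref{L5} the epimorphism splits, so $\cM\cong\cM''\oplus\cW$. Hence $\cM\cong\cM\oplus\cW$, and the claim follows.

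The claim applies to $\cU$. Indeed, by (\ref{euler}) there are $\lambda_j\in\Lambda_{2j}$, $j\ge1$, with $\chi(\lambda_j)=1$. Let $W=\{\omega_1,\omega_2,\dots\}$. Given a morphism $\theta:\cU\to\cW$, Lemma \ref{L4} lets us add to it a morphism which vanishes in weights less than $2j$ and equals $\chi(\cdot)(\omega_j-\theta\lambda_j)$ on $S^*_{2j}$. Doing this for $j=1,2,\dots$ gives a morphism with $\lambda_j\mapsto\omega_j$ for all $j$. This is an epimorphism. Thus
\begin{equation}\label{UW}
\cU\cong\cW .
\end{equation}

The module $N(\cW)=\bigoplus\Gamma$ has a countable basis containing the unit of each summand. So the condition of the theorem is necessary. Conversely, assume the condition. Then $R\subset N(\cF)$ is countable. Define a $\Lambda$-linear map $N(\cF)\to W$ by sending the basis elements that lie in $R$ onto all of $W$. It gives an epimorphism $\cF\to\cW$. Therefore $\cF\cong\cW\cong\cU$, and Lemma \ref{L2} completes the proof.
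\end{proof}

\section{Examples of product structures}

The products on $U^*$ constructed in \cite{BBNY} are given by explicit operators. The theorems above allow us to prescribe the coefficient ring and the formal group instead. The series (\ref{series}) is then computed from the formula $a\circ b=\theta^{-1}(\theta a\cdot\theta b)$. In the graded case $\theta$ is constructed weight by weight in Lemma \ref{L7}.

\begin{Example}
\emph{There are $2^{\aleph_0}$ nonisomorphic graded commutative unital products whose coefficient ring is isomorphic to the standard ring $\Lambda$.}

For each prime $p$ choose an integer $n_p$ not divisible by $p$. In Corollary \ref{C1} take $R=\Lambda$, $r_{p-1}=n_pu_{p-1}$, and $r_j=u_j$ for all other $j$. By (\ref{cong}), the class of $v_1$ in $R/pR$ does not depend on the coordinate. A graded automorphism of $\Lambda$ acts by $\pm1$ on the indecomposables of each weight. So the class of $n_p$ in $(\Z/p)^\times/\{\pm1\}$ is an invariant of the product, for every $p$.
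\end{Example}

\begin{Example}\label{E2}
Let $\Sigma=\{j\ge1:\kappa_j=1\}=\{5,9,11,13,\dots\}$ and $\Lambda'=\Lambda/(u_j:j\in\Sigma)$. Let $B$ be \emph{any} graded ring with a unit whose additive group is that of $\Z[u_j:j\in\Sigma]$. Put $R=\Lambda'\otimes B$, and let $e$ be the image of $\exp$. Its coefficients are central, and it is regular because $R$ is free over $\Lambda'$. By Theorem \ref{T2} we obtain a product $\circ_B$ on $U^*$ with coefficient ring $\Lambda'\otimes B$.

Suppose that the ideals $B_+$ and $B'_+$ of elements of positive weight are nilpotent. \emph{Then $\circ_B$ and $\circ_{B'}$ are isomorphic if and only if $B\cong B'$ as graded rings.} Indeed, $\mathfrak n=\Lambda'\otimes B_+$ is the set of nilpotent elements of $R$, and
$$
\mathfrak n/(R_+\mathfrak n+\mathfrak nR_+)=B_+/B_+^2 .
$$
So for a graded isomorphism $R\cong R'$, the composite $B\to R\cong R'\to B'$ is surjective on indecomposables. It is then surjective, and bijective by equality of ranks. The converse is clear.

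For instance, fix $0<a<b$. Take an arbitrary bilinear map $B_a\times B_b\to B_{a+b}$, extend it commutatively, and let all other products in $B_+$ vanish. The ranks of the groups $B_d$ tend to infinity. Hence even the classification of commutative products contains the classification, under three independent changes of basis, of integral tensors of arbitrarily large size.
\end{Example}

\begin{Example}
Noncommutative exponentials cannot be avoided in Theorem \ref{T2}. Let $\Lambda''=\Lambda/(u_5)$, and let $e$ be the image of $\exp$. Form the skew polynomial ring $R$ over $\Lambda''$ on a generator $\xi$ of weight $5$, with $\xi\lambda=(-1)^d\lambda\xi$ for $\lambda\in\Lambda''_d$. Then $e(z)\xi=-\xi e(-z)$, so (\ref{expo}) holds. The ring $R$ has the required ranks, and $e$ is regular because $R$ is free over $\Lambda''$. We obtain a graded unital product on $U^*$.

In any homogeneous coordinate, the coefficient of $z^2$ in the exponential lies in $\frac12u_1+\Z u_1$. It does not commute with $\xi$. So this theory has no central orientation, and it is not an algebra over $U^*$ with the standard product.
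\end{Example}

\begin{Example}
Let $B\ne0$ be any countable ring whose additive group is free. The natural formal group over $\Lambda\otimes B$ is, as a lattice, a finite or countable sum of copies of $\cU$. By (\ref{UW}) it is isomorphic to $\cU$. So there is a stable associative product on $U^*$, in general not graded, with coefficient ring $\Lambda\otimes B$. In particular, $\Lambda\times\Lambda$, all matrix rings over $\Lambda$, and the group rings $\Lambda[G]$ of all countable groups occur as coefficient rings of products in complex cobordism.
\end{Example}

\end{document}
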